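# A short energy proof that DLA stabilizes in a wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procaccia, Rosenthal and Zhang proved that diffusion limited aggregation (DLA) in a lattice wedge of angle $\varphi<\pi/4$ stops changing in the ball of radius $R$ by time $R^a$, for every $a>(2\pi+4\varphi)/(\pi-4\varphi)$. We give a short proof based on summation by parts and Wirtinger's inequality. It uses no Brownian motion, invariance principle or heat kernel estimate. It includes the existence of harmonic measure from infinity, and it works for every $a>2\pi/(\pi-4\varphi)$.

## 1. Introduction

### The model

Fix $-\pi/2\le\theta_1<\theta_2\le\pi/2$, and put

$$
\varphi=\theta_2-\theta_1,\qquad \kappa=\frac{\pi}{2\varphi},\qquad
\mathcal C=\{(t\cos\theta,t\sin\theta):t\ge0,\ \theta_1\le\theta\le\theta_2\}.
$$

Let $W$ be the infinite component of the nearest-neighbour graph on $\mathcal C\cap\mathbb Z^2$ (see Section 2), and fix a seed $o\in W$. If $\mathcal C$ contains a coordinate half-axis, then $W=\mathcal C\cap\mathbb Z^2$, and $o=0$ gives the model of [PRZ]. Otherwise the origin is an isolated vertex and nothing can grow from it. Allowing any seed in $W$ covers these wedges too.

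Write $|x|$ for the Euclidean norm and $B_R=\{x\in W:|x|<R\}$. Let $P_x$ be the law of simple random walk $(S_n)$ on $W$ started at $x$, and let $\tau_A=\inf\{n\ge0:S_n\in A\}$. Let $\partial A$ be the set of vertices of $W\setminus A$ adjacent to $A$.

DLA is the process $A_0=\{o\}$, $A_n=A_{n-1}\cup\{X_n\}$, where, given the past and $A_{n-1}=A$, the particle $X_n$ has law

$$
H_A(y)=\lim_{|x|\to\infty}P_x\big(S_{\tau_{\partial A}}=y\big),\qquad y\in\partial A. \tag{1}
$$

Lemma 3 shows that this limit exists.

### Previous work

Procaccia, Rosenthal and Zhang [PRZ, Theorem 1] proved the following. If $\varphi<\pi/4$ and $a>(2\pi+4\varphi)/(\pi-4\varphi)$, then almost surely, for all large $R$, no particle $X_n$ with $n\ge R^a$ lies in $B_R$. We quote and compare with the arXiv version; the journal version also estimates how large $R$ must be. We know of no other proof.

Their main tool is a wedge analogue of Kesten's discrete Beurling estimate [K]. It bounds the probability of reaching radius $R$ past a cluster of radius $L$ by $C(R/L)^{\kappa-\varepsilon}R\log L$. Its proof combines time reversal, an effective resistance bound, a planar comparison with the sides of the wedge, an invariance principle for reflected random walk, an exact Brownian exit probability, and an iteration over scales. The limit (1) is treated in a separate appendix, using coupling, conformal time change and Hölder estimates for heat kernels.

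### Results

**Theorem 1.** *Let $\varphi<\pi/4$ and $a>2\pi/(\pi-4\varphi)$. There are $C,\gamma>0$ such that, for all $r\ge1$,*

$$
\mathbb P\big(X_n\in B_R\text{ for some }R\ge r\text{ and some }n\ge R^a\big)\le Cr^{-\gamma}.
$$

*In particular, almost surely, for all large $R$, the sets $(A_n\cap B_R)_{n\ge R^a}$ are all equal.*

This contains [PRZ, Theorem 1]. It follows from a Beurling estimate that holds for every $\varphi\le\pi$.

**Theorem 2.** *Let $0<k<\kappa$. There is $C$ such that, for all $R,L\ge1$ and every finite connected $A\subset W$ containing $o$ and a vertex of norm at least $L$,*

$$
H_A(B_R)\le C(R/L)^k.
$$

What is new is the proof. As by-products, it removes the factor $R\log L$ from the Beurling estimate and lowers the threshold for $a$.

The idea is to multiply a hitting probability by a truncation of $|x|^k$. Harmonicity shows that the product $f$ has energy at most about $k^2\sum f(x)^2/|x|^2+CR^{2k}$. Since $f$ vanishes on the cluster, its energy is at least about $\kappa^2\sum f(x)^2/|x|^2$. For $k<\kappa$ the energy is therefore $O(R^{2k})$, and this forces the hitting probability to be small.

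Only two classical facts are used.

- **Recurrence.** Simple random walk on a connected subgraph of $\mathbb Z^2$ is recurrent [LP, Chapter 2].
- **Wirtinger's inequality.** If a Lipschitz function $g$ vanishes somewhere on an interval of length $b$, then $\int g^2\le(2b/\pi)^2\int(g')^2$. To see this, split the interval at the zero. On a piece of length $b'\le b$, reflect $g$ to an odd $4b'$-periodic function and apply Parseval's identity.

**Credit.** Combining a weighted energy identity with a Hardy inequality is Agmon's method [A]. For its version on graphs, including the standard computation in Lemma 3(a), see [KP]. Using Wirtinger's inequality on cross-sections to bound harmonic measure goes back to Carleman; see [H]. The use of piecewise affine interpolation to compare discrete and continuous energies is classical [D]. A general criterion for the existence of harmonic measure from infinity, in terms of spanning trees, is in [BLPS]; we do not need it. The counting argument in Section 5 is essentially that of [PRZ].

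Constants $C$ may change from line to line. They may depend on the wedge, the seed and the fixed exponents, but not on $r,R,L,A,n$ or the functions involved.

## 2. Energy and hitting probabilities

We need two observations about the lattice wedge.

**(G1)** The cross-section $\Gamma_j=\{x\in\mathcal C\cap\mathbb Z^2:\|x\|_\infty=j\}$, when nonempty, is a path with at most $4j$ edges. No lattice path can jump over it, since $\|\cdot\|_\infty$ changes by at most one along an edge.

**(G2)** Fix $d$. If $x,y\in\mathcal C\cap\mathbb Z^2$, $|x-y|\le d$ and $|x|$ is large enough, then one of the two L-shaped lattice paths from $x$ to $y$ lies in $\mathcal C$. Indeed, within distance $d$ of $x$ the cone agrees with a half-plane. The corners $(x_1,y_2)$ and $(y_1,x_2)$ have midpoint $(x+y)/2$, so one of them lies in that half-plane.

For large $j$, (G2) joins $\Gamma_j$ to $\Gamma_{j+1}$. So there is a unique infinite component $W$, and it contains $\Gamma_j$ for every $j>|o|$. If $\mathcal C$ contains a coordinate half-axis, then every $\Gamma_j$ meets it, and $W=\mathcal C\cap\mathbb Z^2$.

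For $f:W\to\mathbb R$ define

$$
\mathcal E(f)=\sum_{\text{edges }\{x,y\}\text{ of }W}\big(f(x)-f(y)\big)^2,
\qquad
\operatorname{osc}_jf=\max_{\Gamma_j}f-\min_{\Gamma_j}f .
$$

Cauchy–Schwarz along the disjoint paths $\Gamma_j$ gives

$$
\sum_{j>|o|}\frac{(\operatorname{osc}_jf)^2}{4j}\le\mathcal E(f). \tag{2}
$$

**Lemma 3.** *Let $A,B\subset W$ be finite, and let $u(x)=P_x(\tau_B<\tau_A)$.*

*(a) If $\eta:W\to\mathbb R$ vanishes on $B$, then*

$$
\mathcal E(\eta u)\le\sum_{x\in W}w(x)u(x)^2,
\qquad\text{where}\quad
w(x)=\frac12\sum_{y\sim x}\big(\eta(x)-\eta(y)\big)^2 .
$$

*(b) The limit $u(\infty)=\lim_{|x|\to\infty}u(x)$ exists. If $j>|o|$ and $B\subset B_j$, then $u(\infty)\le\max_{\Gamma_j}u$.*

*Proof.* (a) Let $h(x)=P_x(\tau_B<\tau_{A\cup(W\setminus B_N)})$, a finitely supported function. Writing arguments as subscripts, on each edge we have

$$
(\eta_xh_x-\eta_yh_y)^2=(h_x-h_y)(\eta_x^2h_x-\eta_y^2h_y)+h_xh_y(\eta_x-\eta_y)^2 .
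$$

Summed over edges, the first term on the right becomes

$$
\sum_x\eta_x^2h_x\sum_{y\sim x}(h_x-h_y).
$$

This is zero, because at each vertex either $\eta=0$, or $h=0$, or $h$ is harmonic. Since $h_xh_y\le(u_x^2+u_y^2)/2$, we obtain $\mathcal E(\eta h)\le\sum wu^2$. As $N\to\infty$ we have $h\uparrow u$, and Fatou's lemma proves (a).

(b) Taking $\eta=\mathbf 1_{W\setminus B}$ in (a) shows that $\mathcal E(u)<\infty$. Since $\sum1/j=\infty$, (2) gives $\liminf_j\operatorname{osc}_ju=0$. If $j>|o|$ and $A\cup B\subset B_j$, then recurrence and the strong Markov property give

$$
u(x)=E_x\,u\big(S_{\tau_{\Gamma_j}}\big)\qquad\text{for }\|x\|_\infty\ge j .
$$

All these values lie in an interval of length $\operatorname{osc}_ju$, so the limit exists. If we assume only $B\subset B_j$, the walk must still visit $\Gamma_j$ before $B$, and the same formula holds with $\le$. ∎

Applying (b) to the pair of sets $\partial A\setminus\{y\}$ and $\{y\}$ shows that the limit (1) exists. By recurrence, $H_A$ is a probability measure.

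## 3. A Hardy inequality

The next lemma is Wirtinger's inequality on circular arcs, transferred to the lattice. A fixed shift into the wedge lets us ignore the shape of the lattice boundary.

**Lemma 4.** *Let $0<\lambda<\kappa$. The following holds for all sufficiently large $R$ and all $L\ge2R$. If $f:W\to\mathbb R$ vanishes on a path from $o$ to a vertex of norm at least $L$, then*

$$
\lambda^2\sum_{R\le|x|\le L/2}\frac{f(x)^2}{|x|^2}\le\mathcal E(f).
$$

*Proof.* The cases of zero or infinite energy are trivial, so normalize $\mathcal E(f)=1$. Fix $v\in\mathbb Z^2$ with $v+[-1,1]^2\subset\mathcal C$. Put

$$
D=|v|+2,\qquad\Omega=\{z\in\mathcal C:R/2\le|z|\le L\}.
$$

*Step 1: interpolation.* The cone $\mathcal C$ is closed under addition. So for $z\in\Omega$, every unit lattice square containing $z+v$ lies in $\mathcal C$, and for large $R$ its corners lie in $W$. Cut these squares along a diagonal and extend $f$ affinely to each triangle. Let $F(z)$ be the value of this extension at $z+v$.

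On a triangle, the squared gradient is the sum of the squared increments of $f$ along the two legs. Each triangle has area $1/2$, and each edge is a leg of at most two triangles. Hence

$$
\int_\Omega|\nabla F|^2\le1. \tag{3}
$$

For $x\in W$ let

$$
\delta(x)=\sup\{|F(z)-f(x)|:z\in\Omega,\ |z-x|\le D\},
$$

with $\sup\emptyset=0$. Each such $F(z)$ is a convex combination of values $f(y)$ with $|y-x|\le2D$. By (G2) and Cauchy–Schwarz, $\delta(x)^2$ is at most $4D$ times the energy of $f$ on the edges within distance $2D$ of $x$. Each edge is counted for boundedly many $x$, so

$$
\sum_x\delta(x)^2\le C. \tag{4}
$$

*Step 2: arcs.* Take $R>2|o|$. For $t\in[R/2,L]$, let $x_t$ be the first vertex of the given path with norm at least $t$. Then $t\le|x_t|<t+1$. Put $c(t)=F(tx_t/|x_t|)$. Since $f(x_t)=0$, we have $|c(t)|\le\delta(x_t)$. A vertex $x$ can equal $x_t$ only for $t\in(|x|-1,|x|]$, so (4) gives $\int_{R/2}^Lc(t)^2\,dt\le C$. Therefore

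$$
\int_\Omega\frac{c(|z|)^2}{|z|^2}\,dz=\varphi\int_{R/2}^L\frac{c(t)^2}{t}\,dt\le\frac CR. \tag{5}
$$

The arc $I_t=\{z\in\mathcal C:|z|=t\}$ has length $\varphi t$, and $F-c(t)$ vanishes at one of its points. Wirtinger's inequality gives

$$
\int_{I_t}\frac{(F-c(t))^2}{t^2}\,ds\le\frac1{\kappa^2}\int_{I_t}|\nabla F|^2\,ds .
$$

Integrate over $t$. By (3), (5) and the triangle inequality in $L^2(\Omega)$,

$$
\left(\int_\Omega\frac{F(z)^2}{|z|^2}\,dz\right)^{1/2}\le\frac1\kappa+\frac C{\sqrt R}. \tag{6}
$$

*Step 3: back to the lattice.* Take $R\ge2D$. For $x\in W$ with $R\le|x|\le L/2$, the unit squares $Q_x=x+v+[0,1)^2$ are disjoint and lie in $\Omega$. Every $z\in Q_x$ satisfies $|z-x|\le D$, so

$$
\frac{|f(x)|}{|x|}\le\Big(1+\frac DR\Big)\frac{|F(z)|}{|z|}+\frac{\delta(x)}R .
$$

Take $L^2$ norms over the union of these squares, and use (4) and (6):

$$
\Bigg(\sum_{R\le|x|\le L/2}\frac{f(x)^2}{|x|^2}\Bigg)^{1/2}
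\le\Big(1+\frac DR\Big)\Big(\frac1\kappa+\frac C{\sqrt R}\Big)+\frac CR .
$$

For large $R$ the right side is at most $1/\lambda$. ∎

## 4. Proof of Theorem 2

Fix $k<\mu<\lambda<\kappa$ and put $\ell=L/4$. The quantity $H_A(B_R)$ is nondecreasing in $R$ and at most $1$. So, by adjusting the constant, we may assume that $R\ge|o|+2$, that $R$ is large enough for Lemma 4, and that $\ell\ge2R$.

Define

$$
u(x)=P_x(\tau_{B_R}<\tau_A),\qquad
\eta(x)=\big(\min(|x|,\ell)^k-R^k\big)_+,\qquad
f=\eta u .
$$

Then $\eta$ vanishes on $B_R$, and $f$ vanishes on $A$. A walk started outside $A$ hits $\partial A$ strictly before $A$, so $H_A(B_R)\le u(\infty)$.

*Upper bound on the energy.* Let $w$ be as in Lemma 3(a). It vanishes unless $R-1\le|x|\le\ell+1$, so $\mathcal E(f)<\infty$. We have $|\eta(x)-\eta(y)|\le\big||x|^k-|y|^k\big|$, and Taylor's formula gives

$$
|x\pm e_i|^k-|x|^k=\pm kx_i|x|^{k-2}+O(|x|^{k-2}),\qquad i=1,2.
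$$

Missing neighbours only decrease $w$. Hence

$$
w(x)\le\Big(k^2+\frac C{|x|}\Big)|x|^{2k-2}\qquad(x\ne0). \tag{7}
$$

If $M\ge1$ and $MR\le|x|\le\ell+1$, then

$$
\eta(x)\ge(|x|-1)^k-R^k\ge\big((1-1/M)^k-M^{-k}\big)|x|^k .
$$

So we can fix $M$, depending only on $k$ and $\mu$, such that $w(x)\le\mu^2\eta(x)^2/|x|^2$ whenever $|x|\ge MR$. By (7), the $O(R^2)$ vertices with $R-1\le|x|<MR$ contribute at most $CR^{2k}$ to $\sum wu^2$. Since $\ell+1\le L/2$, Lemmas 3(a) and 4 give

$$
\mathcal E(f)\le CR^{2k}+\mu^2\sum_{R\le|x|\le L/2}\frac{f(x)^2}{|x|^2}
\le CR^{2k}+\frac{\mu^2}{\lambda^2}\,\mathcal E(f).
$$

As $\mu<\lambda$, we conclude that $\mathcal E(f)\le CR^{2k}$.

*Lower bound on the energy.* Let $j\in[\ell,2\ell]$ be an integer. The connected set $A$ contains $o$ and a vertex $x$ with $\|x\|_\infty\ge L/\sqrt2>2\ell$. It therefore meets $\Gamma_j$, so $\min_{\Gamma_j}f=0$.

On $\Gamma_j$ we have $\eta=\ell^k-R^k\ge(1-2^{-k})\ell^k$. Also $\max_{\Gamma_j}u\ge u(\infty)$ by Lemma 3(b). Thus

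$$
\operatorname{osc}_jf\ge(1-2^{-k})\,\ell^k\,u(\infty).
$$

The sum of $1/(4j)$ over these $j$ is at least $1/16$. So (2) gives

$$
\ell^{2k}u(\infty)^2\le C\,\mathcal E(f)\le CR^{2k}.
$$

Therefore $H_A(B_R)\le u(\infty)\le C(R/L)^k$. ∎

## 5. Proof of Theorem 1

The hypotheses say that $\kappa>2$ and $a(\kappa/2-1)>\kappa$. Choose $k\in(2,\kappa)$ such that

$$
\gamma:=a(k/2-1)-k>0 .
$$

For $n\ge2$, the set $A_{n-1}$ is connected, contains $o$ and has $n$ vertices. Its radius $L=\max_{x\in A_{n-1}}|x|$ is at least $1$ and satisfies $n\le(2L+1)^2\le9L^2$. Applying Theorem 2 conditionally on $A_{n-1}$ gives

$$
\mathbb P(X_n\in B_R)\le CR^kn^{-k/2}\qquad(R\ge1).
$$

This bound also holds trivially for $n=1$.

Let $s\ge1$. If $X_n\in B_R$ for some $R\in[s,2s]$ and some $n\ge R^a$, then $X_n\in B_{2s}$ for some $n\ge s^a$. This has probability at most

$$
Cs^k\sum_{n\ge s^a}n^{-k/2}\le Cs^{-\gamma}.
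$$

Summing over $s=r,2r,4r,\dots$ proves the stated bound. Letting $r\to\infty$ shows that almost surely, for all large $R$, no particle $X_n$ with $n\ge R^a$ lies in $B_R$. ∎
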